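\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\newtheorem{definition}{DEFINITION}[section]
\newtheorem{theorem}[definition]{THEOREM}
\newtheorem{proposition}[definition]{PROPOSITION}
\newtheorem{lemma}[definition]{LEMMA}
\newtheorem{example}[definition]{EXAMPLE}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}\newcommand{\tN}{\widetilde N}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Sol}{Sol}
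\DeclareMathOperator{\tr}{tr}

\title[Recognizing direct images of exponential type]{Deciding whether a differential equation comes from a direct image of exponential type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm which decides whether a linear differential system over $\overline\Q(x)$ is a subquotient of a direct image of a holonomic $\mathcal D$-module of exponential type. It rests on a finiteness theorem. An irreducible system which occurs in such a direct image already occurs in the Laplace transform of a regular connection in two variables, whose rank and singular locus are bounded in terms of the rank and the degree of the system.
\end{abstract}
\maketitle

\section*{Introduction}

Varieties and $\mathcal D$-modules are algebraic over $\C$, and ``regular'' includes regularity at infinity. Let $Y$ be a smooth variety, $g$ a function on $Y$ and $\cM$ a regular holonomic $\mathcal D_Y$-module. As in \cite{Ro}, the twisted module $\cM e^g$ is said to have \emph{exponential type}. A differential module $N$ over the function field of a curve $X$ has \emph{exponential origin} if it is a subquotient of the generic fibre of $\mathcal H^kf_+(\cM e^g)$, for some $Y$, $g$, $\cM$, $k$ and $f:Y\to X$. This is the algebraic form of Laplace's method, in which solutions are written as integrals $\int e^g\omega$, of any multiplicity, where $\omega$ has regular singularities (cf.\ \cite{HR}).

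In the simplest case $Y=U\times\A^1$ with $U\subset X$ open, $f$ is the first projection and $g$ is the coordinate $t$ of $\A^1$. The direct image is then
\[
L(\cM)=\cM/(\partial_t+1)\cM .
\]
Roucairol \cite{Ro} computed the formal structure of $L(\cM)$: its exponential factors are the polar parts of the branches of the singular locus of $\cM$. She also showed that every formal differential module is obtained in this way, after a ramification. Globally this is false (Example \ref{ex}), and the problem is to recognize the modules which are obtained. We solve it in every rank.

\begin{theorem}\label{A}
There is an algorithm which, given a square matrix $A$ over $\overline\Q(x)$, decides whether the system $y'=Ay$ has exponential origin.
\end{theorem}

The definition puts no limit on $Y$, $g$ or $\cM$. The main point is to find one.

\begin{theorem}\label{B}
There is a computable function $\beta(r,d)$ with the following property. Let $N$ be a simple differential module of rank $r$ over $\C(x)$, given by a matrix whose entries have degree at most $d$. If $N$ has exponential origin, then $N$ is a direct summand of $L(\cM)$, where $\cM$ is the minimal extension of an irreducible regular connection of rank at most $\beta(r,d)$ on the complement of a plane curve of degree at most $\beta(r,d)$.
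\end{theorem}

This also controls the behaviour in families.

\begin{theorem}\label{C}
Let $(N_a)_{a\in T}$ be an algebraic family of simple differential modules over $\C(x)$. Suppose that the eigenvalues of their formal monodromies lie in a fixed countable set. Then the set of $a$ for which $N_a$ has exponential origin is constructible in $T$.
\end{theorem}

For instance, if irreducible equations of fixed formal type depend on one accessory parameter, Laplace's method applies to finitely many of them, or to all but finitely many.

\begin{example}\label{ex}
$(1)$ On the curve $u^2=x^3-1$, the connection $d-x\,dx/u$ has one singular point, where its exponential factor has a simple pole. If it had exponential origin, Proposition \ref{family} and Theorem \ref{top} would give a rational function of degree one on this elliptic curve. So neither it nor its direct image on the $x$-line has exponential origin.

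$(2)$ The equation $y''=(x^3+a)y$ has exponential origin for every $a$. Indeed, its pull-back by $x=z^2$ has a direct image by $z\mapsto z^5$ which is the Fourier transform of a regular module. Multiplying the exponential factors by $\tau$ gives the family $y''=(\tau^2x^3+\tau^{4/5}a)y$, defined on a five-fold covering of the $\tau$-line.
\end{example}

Work following \cite{Ro} has computed the Stokes data of a given direct image \cite{He,DHMS}. In the converse direction, there are algorithms for Liouvillian solutions \cite{PS} and for second order equations solvable by Bessel functions \cite{HY}. The closest finiteness result known to us is the classification of algebraic solutions of irregular Garnier systems by Diarra and Loray \cite{DL}. It concerns rank two, and deformations which are algebraic in all the isomonodromic times. Here the rank is arbitrary and only one time is available. Our bounds are far too large for practical use, and we do not decide whether $\cM$ can be taken of geometric origin.

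The method is as follows. A realization of $N$ gives an algebraic deformation of $N$ in which the exponential factors are multiplied by $\tau$, a deformation familiar from \cite{Mo}. As in the example, it lives on an $m$-fold covering of the $\tau$-line. Roucairol's description of the exponential factors bounds the singular locus of $\cM$. But the rank of $\cM$ grows with $m$, so we must bound $m$. (For Painlev\'e VI, Picard's solutions show that the analogous branching is unbounded.) We interpolate the monodromy in $\tau$ by an algebraic group with a bounded number of components, acting on Stokes data. By a maximum principle, this group produces a family of Laplace transforms. The family is formally constant along $\tau=0$, and the decomposition theorem forces the identity component of the group to act trivially.

We use freely the six operations and the nearby cycles functor $\psi$ for holonomic $\mathcal D$-modules, and the Deligne--Malgrange equivalence between connections on a curve and Stokes data \cite{Ma,Sa}. We also use two deeper results.
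\begin{itemize}
\item A meromorphic connection on a surface acquires a good formal structure after blowing up points of its polar locus \cite{Ke,Mo}.
\item The direct image of a semisimple holonomic module by a projective morphism is a direct sum of shifted semisimple modules \cite{Mo}.
\end{itemize}

\section{Direct images of exponential type and Stokes sheaves}

Let $U$ be a smooth connected affine curve and $X$ its completion. The points of $X\setminus U$ are the \emph{punctures}.

\subsection{Connections of Laplace type}

Let $\cM$ be regular holonomic on $U\times\A^1$. Its partial Fourier transform $\widehat\cM$ is the same module, with $\tau=-\partial_t$ and $\partial_\tau=t$. We call $\cM$ \emph{smooth over $U$} if its characteristic variety lies in the union of the zero section and the conormal bundle of a curve which is finite and \'etale over $U$. The local branches $t=g_i(x)$ of the smallest such curve are the \emph{branches} of $\cM$. Smoothness holds after shrinking $U$. It implies that $\widehat\cM$ is a connection on $U\times\Gm$, with fibre $L(\cM)$ at $\tau=1$ and with exponential factors $\tau g_i(x)$ at $\tau=\infty$ \cite{Ma}.

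A connection on $U\times\Gm$ has \emph{Laplace type} if it is the restriction of some $\widehat\cM$. The Fourier transform is an equivalence, turns convolution into tensor product, and commutes with operations on $U$. Together with the theory in one variable \cite{Ma}, this gives the following facts.
\begin{enumerate}[(a)]
\item Laplace type is preserved by subquotients, extensions, duals, tensor products, pull-backs in $U$ and twists by $\tau^a$.
\item The de Rham cohomology along $U$ of a connection of Laplace type is a connection of Laplace type on $\Gm$. Its formation commutes with restriction to every $\tau\neq0$.
\item A connection on $\Gm$ has Laplace type if and only if it is regular at $0$ and its exponential factors at $\infty$ lie in $\C\tau$.
\end{enumerate}
Let $[m]$ be the covering $\sigma\mapsto\tau=\sigma^m$. A connection $\tN$ on $U\times\Gm$ has \emph{period $m$} if $[m]_+\tN$ has Laplace type. Its branches are those of $[m]_+\tN$. The facts above hold for this class too, with $\sigma^m$ in place of $\tau$. By pull-back, $m$ can be replaced by any multiple.

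\begin{proposition}\label{family}
Up to shrinking $U$, the following holds.
\begin{enumerate}
\item A simple module of exponential origin is a summand of $L(\cM)$ for some simple $\cM$. For every simple $\cM$, the module $L(\cM)$ is semisimple.
\item Let $\cN$ have Laplace type and semisimple fibre $\cN_1$, and let $N$ be a simple summand of $\cN_1$. There is a connection $\tN$ of some period $m$ with $\tN_1\simeq N$. Its branches differ by constants from branches of $\cN$, and its fibres at the $m$-th roots of unity are summands of $\cN_1$.
\item A module has exponential origin if and only if its simple subquotients have.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Factor $f$ through $(f,g):Y\to X\times\A^1$. Since $L$ is exact at the generic point of $X$, the module is a subquotient of $L(\cM)$ with $\cM$ simple. The extension of $\cM e^t$ to $U\times\PP^1$ is purely irregular along $t=\infty$, hence still simple. So $L(\cM)$ is semisimple by the decomposition theorem.

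(2) By (b), the algebras $\End(\cN_\tau)$ form a flat bundle $\cA$ of semisimple algebras on $\Gm$. Its centre is trivialized by some $[m]$. So $[m]^*\cN$ has a summand $\cN'$ such that $\cN'_1$ is a sum of copies of $N$, and the corresponding factor $\cA'$ of $[m]^*\cA$ is an Azumaya algebra. On $\Gm$ we have $\cA'=\mathcal End(W)$ for a trivial bundle $W$, and the connection of $\cA'$ comes from a trace-free connection on $W$. The exponential factors of $W$ have sum zero, and their differences are those of $\cA'$. By (b) and (c), $W$ has period $m$. Put $\tN=\mathcal Hom_{\cA'}(W,\cN')\subset W^\vee\otimes\cN'$. It has period $m$, and $\cN'=W\otimes\tN$ gives the other assertions.

(3) Suppose that the simple subquotients of $N$ have exponential origin. We show by induction on the length that $N$ embeds in the fibre at $1$ of a connection having a period. After a push-out, $N$ is an extension of $\tN''_1$ by $\tN'_1$, where $\tN'$ and $\tN''$ have period $m$. Let $H$ be the first cohomology of $\mathcal Hom(\tN'',\tN')$ along $U$. As $\Gm$ has no $H^2$, the identity of $H$ lifts to an extension of $\tN''\otimes H$ by $\tN'$. This extension has period $m$. Its fibre at $1$ is the universal extension, which contains $N$. The converse is clear.
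\end{proof}

\subsection{Stokes sheaves}

Let $g_1,\dots,g_n$ be rational functions on $X$ which are finite and pairwise distinct at every point of $U$. Let $I$ be an open interval or a circle $\R/2\pi m\Z$.

\begin{definition}
A Stokes sheaf $F$ on $U\times I$ is a local system $V$ with a filtration $(V_{\le a})_{a\in\R}$ of each stalk, such that locally there is a decomposition $V=\bigoplus V_i$ into local systems with
\[
V_{\le a}=\bigoplus_{\re(e^{i\theta}g_j(x))\le a}V_j\qquad\text{at }(x,\theta).
\]
The ranks of the $V_i$ are the multiplicities of $F$. We write $\deg_{x,\theta}v$ for the least $a$ such that $v\in V_{\le a}$.
\end{definition}

A Stokes sheaf on $U\times\R$ has \emph{period $m$} if it comes from $U\times\R/2\pi m\Z$.

Let $z=|z|e^{i\varphi}$ be an algebraic local coordinate at a puncture, and let $Q$ be the set of polar parts of the $g_i$. Call $(\varphi,\theta)$ \emph{generic} if the leading term of $e^{i\theta}(q-q')$ is not purely imaginary for any $q\neq q'$ in $Q$. Then $Q$ is totally ordered by the growth of $\re(e^{i\theta}q)$ along the ray. For $C$ large and $|z|$ small, the spaces $V_{\le\re(e^{i\theta}q)+C}$ form a flag indexed by $Q$, independent of $C$ and $|z|$. The \emph{boundary} $\partial F$ consists of $V$ and all these flags.

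A \emph{boundary datum} is a local system on $U\times I$ with flags of this kind which are split, near every $(\varphi,\theta)$, by a decomposition $V=\bigoplus_{q\in Q}V_q$ into local systems. For fixed $\theta$, it is the Stokes data of a connection on $U$. The local splittings show that a morphism of local systems which respects the flags for one $\theta$ respects them for all $\theta$.

For $\cM$ smooth over $U$ with branches among the $g_i$, put
\[
V_{\le a}=H^1_{\{\re(e^{i\theta}t)\le a\}}\bigl(\C,\Sol\cM|_{\{x\}\times\C}\bigr),\qquad V=V_{\le a}\ \text{ for }a\gg0 .
\]
This defines a Stokes sheaf $F(\cM)$ on $U\times\R/2\pi\Z$. The following theorem is known.

\begin{theorem}\label{top}
The local system $V$ is functorially that of the solutions of $\widehat\cM$, and its filtration is the Stokes filtration at $\tau=\infty$. Moreover:
\begin{enumerate}
\item $F$ induces an equivalence between the connections $\widehat\cM|_{U\times\Gm}$ and the Stokes sheaves on $U\times\R/2\pi\Z$;
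\item the Stokes data of the fibre $\widehat\cM_\tau$ is $\partial F(\cM)$ at $\theta=\arg\tau$.
\end{enumerate}
\end{theorem}

The description of the Stokes filtrations, on $\{x\}\times\Gm$ and on $U\times\{\tau\}$, is the compatibility of the enhanced solution functor with exponential twists and direct images \cite[\S9]{DK}; see also \cite{DHMS,He}. Assertion (2) refines the formula of \cite{Ro} for the exponential factors. When $U$ is a point, (1) is in \cite[Ch.~XII]{Ma}, \cite{KKP} and \cite{YZ}. The general case follows: since the $g_i(x)$ are distinct, both sides are locally constant stacks on $U$, whose stalks are the categories for a point.

If $\tN$ has period $m$, its Stokes filtration at $\sigma=\infty$ is a Stokes sheaf of period $m$, whose direct image on $U\times\R/2\pi\Z$ corresponds to $[m]_+\tN$.

\subsection{Formal structure along $\tau=0$}\label{pieces}

Fix a boundary datum, a puncture and a rational number $\kappa\ge0$. A \emph{cluster of level $\kappa$} is a class $c\subset Q$ for the relation $q-q'=O(z^{-\kappa})$; the level is part of the data. At a generic point, $c$ is an interval of $Q$ and defines a subquotient $V_c$ of $V$. Through the local splittings, $V_c=\bigoplus_{q\in c}V_q$ is a well-defined local system for all $(\varphi,\theta)$. This is the usual level structure \cite{Sa}.

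The \emph{piece} at $c$ is $V_c$ with its flag indexed by the classes in $c$ of the relation $q-q'=o(z^{-\kappa})$. The order of these classes depends only on $\theta-\kappa\varphi$, and the flag is locally constant wherever this order is. The flag is trivial unless $\kappa$ is a positive integer.

Let $z=s^p$ with $p\kappa\in\Z$, choose $q_c\in c$, and put
\[
w=s^{p\kappa}(t-q_c),\qquad y=s^{-p\kappa}\tau,\qquad\text{so that }\tau t=\tau q_c+yw .
\]
Let $\cM^c$ be the pull-back of $\cM$ in the coordinates $(s,w)$.

\begin{lemma}\label{formal}
$\partial F(\cM)$ is a boundary datum. The formal completion of $\widehat\cM$ along $\{s=0,\ y\ne0\}$ is functorially $\bigoplus_ce^{\tau q_c}R_c$, where $c$ runs over the clusters of level $\kappa$, the connection $R_c$ is regular along $s=0$, and $\psi_sR_c$ is the Fourier transform of $\psi_s\cM^c$. For $\kappa>0$, the Stokes structure of $\psi_sR_c$ at $y=\infty$, with its monodromy, is the pull-back of the piece at $c$.
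\end{lemma}

\begin{proof}
Fix $(\varphi_0,\theta_0)$. Choose $\delta\in\C$ with $\re(e^{i\theta_0}\delta)<0$, not parallel to the leading term of any $q-q'$ at $\varphi_0$. Let $Z_q$ be the half-strip swept by the disc $|t-q(z)|\le C$ in the direction $\delta$. For $z$ small and $(\varphi,\theta)$ near $(\varphi_0,\theta_0)$, the $Z_q$ are disjoint and contain all the singular points in their interiors. So the spaces $V_q=H^1_{Z_q}(\C,\Sol\cM)$ form local systems with sum $V$, and they split the flags.

The perverse sheaf of $\psi_s\cM^c$ is computed from $\Sol\cM$ on a large disc $|w|<A$, for small $s$. This disc contains exactly the branches with polar part in $c$. By excision, its cohomology with supports in a half-plane containing these branches is $\bigoplus_{q\in c}V_q$. At generic points the resulting isomorphism with $V_c$ does not depend on $\delta$, and for $\kappa>0$ it matches the filtration by half-planes with the flag of the piece. So the Fourier transform of $\psi_s\cM^c$ has the rank of $V_c$ and the stated Stokes structure.

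The $V$-filtration along $s=0$ is unchanged by the Fourier transform in $w$. Hence $\psi_s(e^{-\tau q_c}\widehat\cM)$ is the Fourier transform of $\psi_s\cM^c$, and it is locally free of finite rank on $y\neq0$. The $s$-adic completion of a step of the $V$-filtration is therefore a logarithmic connection. Inverting $s$ gives a quotient $e^{\tau q_c}R_c$ of the completion of $\widehat\cM$. Distinct clusters give distinct exponential factors along $s=0$, so the map to the direct sum is onto. The ranks agree, so it is an isomorphism.
\end{proof}

\begin{lemma}\label{split}
Consider a short exact sequence of Stokes sheaves on $U\times\R/2\pi\Z$. Suppose that the sequence of local systems and the sequences of pieces split. Then the corresponding sequence of connections splits formally
\begin{enumerate}[(i)]
\item at every puncture of every fibre $U\times\{\tau\}$;
\item along a dense open subset of every component of $\{\tau=0\}$, in every surface obtained by blowing up points of $X\times\PP^1$.
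\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) follows from Theorem \ref{top} (2) and the splitting of the pieces of level $0$.

A regular formal connection is functorially determined by its nearby cycles with their monodromy. By Lemma \ref{formal}, the sequence splits formally along $\{s=0,\ y\neq0\}$ for every $\kappa>0$. The same proof applies over $U$ with $w=st$ and $y=\tau/s$. It shows that $\widehat\cM$ is regular along $U\times\{0\}$, and that its nearby cycles come from a regular module whose only branch is $w=0$. They are thus a regular connection on $U$, determined with its monodromy by $V$. So the sequence splits formally along $U\times\{0\}$.

Let $E$ be a component as in (ii). If $E$ does not lie over a puncture, a dense open subset of $E$ maps to $U\times\{0\}$. Otherwise put $\kappa=\operatorname{ord}_E\tau/\operatorname{ord}_Ez$. After a ramification, a dense open subset of $E$ maps to $\{s=0,\ y\neq0\}$. In both cases we pull back the splitting, and we descend it by the trace.
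\end{proof}

\section{Rigidity of Laplace transforms with fixed pieces}

A class in $H^1$ of a fibred projective surface which vanishes on each component of one fibre vanishes on the general fibre. We need a version of this classical fact with irregular coefficients; see \cite{LR} for a non-abelian version.

\begin{proposition}\label{rigid}
Let $F_\varepsilon$ be an extension of a semisimple Stokes sheaf on $U\times\R/2\pi\Z$ by itself. Suppose that the extensions of local systems and of pieces split. Then the corresponding extension of connections splits on every fibre $U\times\{\tau\}$.
\end{proposition}

\begin{proof}
Let $\cN$ be the semisimple connection, $\cE=\mathcal End(\cN)$, and $b\in H^1(U\times\Gm,\cE)$ the class of the extension. The connection $\cE$ is semisimple and self-dual. The restrictions $b_\tau$ form a flat section, so by (b) it is enough to prove $b_\tau=0$ for general $\tau$.

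Blow up $X\times\PP^1$ outside $U\times\Gm$ to get $f:Y\to\PP^1$ on which $\cE$ has a good formal structure along a normal crossing divisor. Let $\cI\subset\cJ$ be the minimal and the meromorphic extensions of $\cE$, and $\cC=\cJ/\cI$. De Rham complexes are placed in degrees $\ge0$. For a closed embedding $i$, we write $i^*$ for the functor which corresponds to restriction of sheaves. Let $T$ be a Zariski neighbourhood of $0\in\PP^1$ over which all the vertical boundary components lie in $f^{-1}(0)$, and let $Y_T=f^{-1}(T)$.

\emph{Step 1: $b$ lifts to $H^1(Y_T,\cI)$.} The obstruction lies in $H^1(Y_T,\cC)$. Since $\cC$ is a module supported on the boundary, this is its lowest cohomology group, and it is detected on curves transversal to the boundary components at general points. On such a curve the obstruction is the class of $b$ on the formal punctured disc. It vanishes by Lemma \ref{split}. We still write $b$ for the lift.

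\emph{Step 2: $i^*b=0$ in $H^1(E,i^*\cI)$ for every component $i:E\hookrightarrow Y$ of $f^{-1}(0)$.} The complex $i^*\cC$ has no de Rham cohomology in degree $0$. So $H^1(E,i^*\cI)$ injects into $H^1(E,i^*\cJ)$. If $u=0$ is a local equation of $E$, then $i^*\cJ$ is the two-term complex given by the logarithm of the monodromy on the unipotent part of $\psi_u\cJ$.

At a crossing $uv=0$, after ramification, $\cJ$ is formally a sum of terms $e^\phi R$, with $R$ regular and $\phi$ zero or a unit times $u^{-a}v^{-a'}$. The terms with $a>0$ have no nearby cycles along $u=0$. The others have nearby cycles localized at $v=0$. Hence the cohomology modules of $i^*\cJ$ are connections outside the crossings and are localized at the crossings. Therefore $H^1(E,i^*\cJ)$ injects into $H^1(E^\circ,i^*\cJ)$ for every dense open $E^\circ\subset E$. For small $E^\circ$ the image of $b$ is zero, by Lemma \ref{split} (ii), because nearby cycles depend only on the formal completion.

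\emph{Step 3.} By the decomposition theorem, the spaces $H^1(f^{-1}(\tau),\cI)$, for general $\tau$, form a semisimple connection, and each of its flat rational sections comes from $H^1(Y,\cI)$. This connection carries the perfect flat pairing of Poincar\'e duality.

Suppose $b_\tau\neq0$. By semisimplicity $b$ spans a trivial direct summand. So there is $\xi\in H^1(Y,\cI)$ with $\langle b_\tau,\xi_\tau\rangle\neq0$. This number is the degree on $f^{-1}(\tau)$ of the cup product $b\cup\xi\in H^2(Y_T,\C)$. By Step 2, $b\cup\xi$ has degree zero on every component of $f^{-1}(0)$. The two fibres are homologous, which is a contradiction.
\end{proof}

\section{Bound for the period}

This section proves Theorem \ref{B}. The word \emph{bounded} means bounded by a computable function of $r$ and $d$.

\subsection{A maximum principle}

\begin{lemma}\label{unique}
Let $I$ be an interval of length $>2\pi$. Let $F$ and $F'$ be Stokes sheaves on $U\times I$ with the same multiplicities and the same boundary. Suppose that, for each $\theta$, this boundary has only scalar endomorphisms. Then $F=F'$.
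\end{lemma}

\begin{proof}
The local system $\End V$, filtered as $\Hom(F,F')$, is locally split with respect to the functions $\alpha=g_j-g_i$. Let $v$ be its identity section. Take $\vartheta$ such that $J=[\vartheta-\frac\pi2,\vartheta+\frac\pi2]\subset I$. After a rotation, $\vartheta=0$.

The function $x\mapsto\deg_{x,0}v$ is locally a maximum of functions $\re\alpha$. So it is subharmonic, and it has polynomial growth at the punctures. Since the boundaries agree, it is bounded above along all but finitely many rays at each puncture. By Phragm\'en--Lindel\"of, it is bounded above on $U$.

For each $x$, the filtrations on $\{x\}\times J$ have a common splitting, since $J$ has length $\pi$ \cite{Ma,Sa}. Group the summands according to the \emph{height} $\eta=\im\alpha(x)$. The part of height $\eta$ is the intersection of the step $\le-\eta$ at $\theta=\pi/2$ with the step $\le\eta$ at $\theta=-\pi/2$. So the decomposition by heights is canonical. It is also continuous: for $x$ near $x_0$, the part of height $\eta$ at $x_0$ is the sum of the parts of height close to $\eta$ at $x$. Write $v=\sum v^\eta(x)$.

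Exclude finitely many $\eta$, namely the heights of the finite values of the $\alpha$ at the punctures, and of the values which two distinct $\alpha$ take at a common point. We claim that $v^\eta=0$ for every other $\eta$.

Suppose not, and put $u(x)=\deg_{x,0}v^\eta(x)\le\deg_{x,0}v$. The function $u$ is upper semicontinuous. Where it is finite, $u(x)+i\eta$ is one of the $\alpha(x)$. By the choice of $\eta$, the sets $\{u\ge a\}$ are compact, so $u$ has a maximum at some $x_0$. Let $w_0=u(x_0)+i\eta$, and extend $v^\eta(x_0)$ to a flat section $v'$ near $x_0$. For small $\theta$ we have $\deg_{x_0,\theta}v'=\re(e^{i\theta}w_0)$. Exactly one $\alpha$ satisfies $\alpha(x_0)=w_0$, and it is not constant. A local splitting at $(x_0,0)$ then gives
\[
\deg_{x,\theta}v'=\re(e^{i\theta}\alpha(x))\qquad\text{for }(x,\theta)\text{ near }(x_0,0).
\]
Choose $x$ near $x_0$ with $\alpha(x)=w_0+\delta$ and $\delta>0$. In the splitting on $\{x\}\times J$, the vector $v'$ has a nonzero component at $\alpha(x)$. Since $v^\eta(x)$ is the part of height $\eta$ of $v'$, we get $u(x)\ge u(x_0)+\delta$. This contradiction proves the claim.

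So only finitely many heights occur. By continuity, each $v^\eta$ is a flat section on $U$. Its degree at $\theta=0$ is bounded above, so it respects the boundary flags and is a scalar. The nonzero $v^\eta$ are linearly independent, so $v$ has a single height $\eta$, and $\deg_{x,\pm\pi/2}v=\mp\eta$. Both degrees are nonnegative, because the multiplicities agree. Hence $\eta=0$, and $F=F'$ at both ends of $J$. Every point of $I$ is an end of such an interval $J$.
\end{proof}

\subsection{Twists of a boundary datum}\label{twists}

Let $B$ be a boundary datum on $U\times\R$. Let $K\ge1$ bound the orders of the poles of the $g_i$, and put $k=K!$. We consider the clusters $c$ of levels $\kappa=1,\dots,K$, at all the punctures. Let $\mu_c$ be the monodromy of $V_c$ in the variable $\varphi$.

Let $h_c$ be an invertible polynomial in $\mu_c$. \emph{Twisting} by $h_c$ means replacing the flags induced on $V_c$, indexed by all of $c$, by their images under $h_c$. The local system $V$ is unchanged. Twists are invertible and functorial, so they commute with one another. Write $h\cdot B$ for the result of all the twists $h=(h_c)$.

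In a local splitting $V=\bigoplus V_q$, let $h_\kappa$ be the direct sum of the $h_c$ of level $\kappa$. The flags of $h\cdot B$ are the images of those of $B$ under $h_K\cdots h_1$. This gives three properties.
\begin{itemize}
\item $h\cdot B$ is a boundary datum.
\item It has the same subobjects and the same endomorphisms as $B$.
\item Its pieces are isomorphic to those of $B$, by maps which depend algebraically on $h$. At a rational level $\kappa\geq 0$, the isomorphism is induced by the product of the $h_j$ with $j\ge\kappa$.
\end{itemize}

Put $n_c=k/K$ if $c$ has level $K$, and $n_c=k/\kappa-k/(\kappa+1)$ if $c$ has level $\kappa<K$.

\begin{lemma}\label{shift}
The shifted datum $\theta\mapsto B(\theta+2\pi k)$ is the twist of $B$ by $(\mu_c^{n_c})_c$.
\end{lemma}

\begin{proof}
For $c$ of level $\kappa$, let $t_c$ be the transport of $V_c$ along the segment from $(\varphi,\theta)$ to $(\varphi+2\pi k/\kappa,\theta+2\pi k)$. Since $\theta-\kappa\varphi$ is constant on this segment, $t_c$ preserves the flag of the piece. If $c'\subset c$ has level $\kappa-1$, then $t_c$ induces $t_{c'}\mu_{c'}^{-n_{c'}}$ on $V_{c'}$. By induction on $\kappa$, the full flag of $V_c$ at $\theta+2\pi k$ is obtained from the flag at $\theta$ by twisting at all the clusters of lower level in $c$, and then applying $t_c$. At level $K$ we have $V_c=V$ and $t_c=\mu_c^{k/K}$.
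\end{proof}

Let $\Lambda$ be the set of pairs $(c,\lambda)$ with $\lambda$ an eigenvalue of $\mu_c$, and let $\Gamma=(\C^*)^\Lambda\times\C$. Let $\nu_c$ be the logarithm of the unipotent part of $\mu_c$. An element $((h_{c,\lambda}),s)$ of $\Gamma$ acts by the twist for which $h_c=h_{c,\lambda}\exp(sn_c\nu_c)$ on the generalized $\lambda$-eigenspace. By Lemma \ref{shift}, the shift by $2\pi k$ is the action of
\[
\gamma=\bigl((\lambda^{n_c})_{(c,\lambda)},1\bigr).
\]

The next lemma adapts a standard argument on subvarieties of tori (cf.\ \cite{BZ}). A constructible set has \emph{bounded complexity} if it is defined by a bounded number of polynomials of bounded degree, with arbitrary coefficients.

\begin{lemma}\label{gap}
Suppose that $\dim\Gamma$ is bounded. Let $Z\subset\Gamma$ be constructible of bounded complexity, with $\gamma^\Z\subset Z$. There is a closed subgroup $G\ni\gamma$, with a bounded number of components, in which $Z\cap G$ is dense.
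\end{lemma}

\begin{proof}
Let $G_\delta\subset\Gamma$ be the common kernel of the characters of $(\C^*)^\Lambda$ which are trivial on $\gamma$ and have exponents in $[-\delta,\delta]$. It has at most $|\Lambda|!\,\delta^{|\Lambda|}$ components. The sequences $n\mapsto n^ja^n$ are linearly independent. So a polynomial of degree $\le\delta$ which vanishes on $\gamma^\Z$ vanishes on $G_\delta$.

Start with $\delta=1$. If $Z\cap G_\delta$ is not dense in $G_\delta$, elimination gives a polynomial which vanishes on $Z\cap G_\delta$ but not on $G_\delta$, of degree at most a computable $\delta'\geq\delta$. Then $G_{\delta'}\subsetneq G_\delta$, and we repeat. Each step lowers the dimension, or keeps it and lowers the number of components. So the process stops after a bounded number of steps.
\end{proof}

\subsection{Proof of Theorem \ref{B}}\mbox{}\par

\emph{Step 1: the branches are bounded.} Proposition \ref{family} gives a connection $\tN$ of rank $r$ and of some period, with fibre $N$. It has at most $r$ branches. They become rational functions on a Galois covering $\pi:X\to\PP^1$ of degree at most $r!$. By Theorem \ref{top} (2), their polar parts are exponential factors of $\pi^*N$. So their symmetric functions are elements of $\C(x)$ of bounded degree.

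Let $N'$ be a simple summand of $\pi^*N$, so that $N$ is a summand of $\pi_+N'$. Apply Proposition \ref{family} (2) to the direct image of $\pi^*\tN$ in the variable $\tau$. We get a Stokes sheaf $F$ of some period $m$, whose boundary $B$ at $\theta=0$ is the Stokes data of $N'$. Its branches $g_i$ are among the previous ones, up to additive constants.

Let $U\subset X$ be the set of points lying over ordinary points of the given matrix in $\A^1$, at which the $g_i$ are finite and distinct. Then $F$ extends to $U\times\R$. Indeed, Stokes sheaves form a locally constant stack on $U$, and the monodromy of $F$ around a missing point is trivial on $V$, hence trivial. Now $U$ and the $g_i$ are defined by equations of bounded degree. So $K$, $k$ and $\dim\Gamma$ are bounded. We may assume that $k$ divides $m$.

\emph{Step 2: the twists which extend.} Let $I=(-2\pi,2\pi k+2\pi)$. Let $Z$ be the set of $h\in\Gamma$ such that $h\cdot B$, restricted to $I$, is the boundary of a Stokes sheaf with the multiplicities of $F$. By Lemma \ref{shift}, $\gamma^\Z\subset Z$.

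We check that $Z$ is constructible of bounded complexity. Let $\widetilde X$ be the real blow-up of $X$ at the punctures. Triangulate $\widetilde X\times\overline I$ compatibly with its boundary, with the walls $\re(e^{i\theta}(g_i-g_j))=0$ and with the non-generic boundary points. These sets are semi-algebraic in $x$ and $e^{i\theta}$, so a bounded number of simplices suffices \cite{BPR}. A local splitting at a point of an open simplex is a splitting on its whole open star. So the required sheaf is described by a decomposition of $V$ on each star. These must induce the same flags on overlaps, and the flags of $h\cdot B$ at the boundary. This is a system of bounded size and degree in $h$ and in bases of $V$, and $Z$ is the projection of its set of solutions.

Let $G$ be given by Lemma \ref{gap}. By generic smoothness, there is a dense open $G'\subset G$ on which the decompositions can locally be chosen holomorphic in $h$.

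\emph{Step 3: a family of Laplace transforms.} Let $h_0$ be a general point of the identity component $G^0$, so that $\gamma^nh_0\in G'$ for $0\le n\le m/k$. For $h$ near $h_0$ in $G$, Lemma \ref{shift} gives Stokes sheaves with boundary $h\cdot B$ on the sets $U\times(I+2\pi kn)$. The datum $h\cdot B$ is simple for every $\theta$. So these sheaves glue, by Lemma \ref{unique}.

The automorphism of $V$ which identifies $B(\theta+2\pi m)$ with $B(\theta)$ does the same for $h\cdot B$, by functoriality. By Lemma \ref{unique} again, it identifies the two ends of the glued sheaf. We obtain simple Stokes sheaves $F_h$ on $U\times\R/2\pi m\Z$. They have a fixed local system, and local splittings which are holomorphic in $h$.

Differentiating along a tangent vector to $G$ at $h_0$ gives a Stokes sheaf on $V\otimes\C[\varepsilon]/(\varepsilon^2)$, which is an extension of $F_{h_0}$ by itself. The extension of local systems splits. So do the extensions of pieces, by Section \ref{twists}. Take direct images on $U\times\R/2\pi\Z$. The direct image of the simple object $F_{h_0}$ by a finite covering is semisimple, so Proposition \ref{rigid} applies. By Theorem \ref{top} (2), the extension of Stokes data at $\theta=0$ splits. This means that the derivative at $h_0$ of the flags $(h\cdot B)(0)$ is tangent to their orbit under the group $\Aut V$ of automorphisms of the local system.

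\emph{Step 4: the period is bounded.} Consider the morphism $(a,h)\mapsto a(h\cdot B)(0)$ from $\Aut V\times G^0$ to a product of flag varieties. The two actions commute, so its fibres are the cosets of a closed subgroup $H$. By Step 3, its image has the dimension of an orbit of $\Aut V$. Hence $H$ projects onto $G^0$.

There is a bounded $j\geq1$ with $\gamma^j\in G^0$. So some $a\in\Aut V$ identifies $B(2\pi kj)$ with $B(0)$, and therefore $B(\theta+2\pi kj)$ with $B(\theta)$ for all $\theta$. By Lemma \ref{unique}, $F$ has the bounded period $m_0=kj$.

\emph{Step 5: conclusion.} Take the direct image of $F$ from $U\times\R/2\pi m_0\Z$ to $U\times\R/2\pi\Z$. By Theorem \ref{top}, it comes from a module $\cM'$ smooth over $U$, and $L(\cM')$ has rank at most $m_0r$ and contains $N'$. So $N$ is a summand of $L(\cM)$ for a simple subquotient $\cM$ of $\pi_+\cM'$. The singular locus of $\cM$ has bounded degree, and $L(\cM)$ has bounded rank.

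Twist $\widehat\cM$ by $\tau^a$, with $a$ general. This keeps $L(\cM)$ and the bound on the singular locus, and it multiplies the monodromy of the vanishing cycles by $e^{\pm2\pi ia}$. We may therefore assume that $\cM$ is not supported on a curve. Then $\cM$ is the minimal extension of an irreducible regular connection. It is not a pull-back from the $x$-line, so on a general line $\{x\}\times\A^1$ its nearby fibre injects into the sum of its vanishing cycles. Its rank is thus at most that of $L(\cM)$. \qed

\section{The algorithm}

\subsection{Regular connections of bounded size}

Consider a regular connection over $\C(x,t)$ with a chosen basis. Take the minimal embedded resolution in $\PP^2$ of the union of the line at infinity and the polar curve of its matrices. Along each boundary component there is a smallest logarithmic lattice containing the basis. It is generated by the logarithmic derivatives of the basis of order less than the rank, and regularity is equivalent to the stability of that lattice \cite{GL}. We call the eigenvalues of the residues on these lattices the \emph{exponents} of the basis.

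\begin{lemma}\label{basis}
The connection of Theorem \ref{B} has a basis whose matrices have bounded degree and whose exponents have bounded real parts.
\end{lemma}

\begin{proof}
Resolve the union of the singular curve and the line at infinity. Let $\Delta=\sum\Delta_i$ be the boundary and $H$ the pull-back of a line. Let $\overline E$ be Deligne's extension, whose residues $R_i$ have eigenvalues with real part in $[0,1)$. Let $E_{i,\rho}\subset\overline E|_{\Delta_i}$ be the generalized eigenbundles of $R_i$. The residue formulas \cite[App.~B]{EV} give
\begin{gather*}
c_1(\overline E)=-\sum_i\tr(R_i)\Delta_i,\qquad 2\,\mathrm{ch}_2(\overline E)=-\sum_{i,\rho}\rho\deg E_{i,\rho},\\
-\deg E_{i,\rho}=\rho\,\Delta_i^2\operatorname{rk}E_{i,\rho}+\sum_{j\ne i}\ \sum_{P\in\Delta_i\cap\Delta_j}\tr(R_j|E_{i,\rho,P}).
\end{gather*}
Taking real parts, we see that $c_1$ and $\mathrm{ch}_2$ are bounded.

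On a general line, the degrees of the line subbundles of $\overline E^\vee$ are bounded above. Indeed, such a subbundle and its derivatives generate a logarithmic subconnection, whose degree is bounded. By Serre duality and Riemann--Roch, there is a bounded $l$ with $H^2(\overline E(lH))=0$ and $\chi(\overline E(lH))>0$. So $\overline E(lH)$ has a nonzero section.

By irreducibility, the derivatives of this section of order less than the rank contain a basis. This basis and its first derivatives are sections of $\overline E(l'(H+\Delta))$, with $l'$ bounded. By Cramer's rule, the matrices have bounded degree. Along each component used to define the exponents, the lattice of the basis and the pull-back of $\overline E$ contain each other up to a bounded power of a local equation. The same then holds for the smallest logarithmic lattice. So the exponents differ by bounded integers from those of the pull-back of $\overline E$, whose real parts are bounded.
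\end{proof}

\subsection{Proof of Theorem \ref{A}}

The simple subquotients of a differential module can be computed \cite[Ch.~4]{PS}. By Proposition \ref{family} (3), we may assume that the given module $N$ is simple.

Let $\mathcal R$ be the set of pairs of matrices over $\C(x,t)$ which define an integrable regular connection and satisfy the bounds of Theorem \ref{B} and Lemma \ref{basis}. The resolution and the lattices need a bounded number of algebraic operations. So $\mathcal R$ is a real semi-algebraic set, for which we can write a formula over $\Q$. For $e\in\mathcal R$, let $h=0$ be the reduced polar curve, $\cM_e$ the connection localized along it, and $L_e=L(\cM_e)$. Since $L$ is exact, Theorem \ref{B} gives
\begin{equation}\label{crit}
N\text{ has exponential origin}\iff\Hom(N,L_e)\neq0\text{ for some }e\in\mathcal R .
\end{equation}

The module $L_e$ is the cokernel of $\nabla_t+1$ on a free $\C(x)[t,1/h]$-module. Filter this module by the order of the poles with respect to the logarithmic lattices. Along $h=0$, the operator is bijective between graded pieces as soon as the order exceeds the bound on the exponents. At $t=\infty$ it is the identity on the graded pieces. So a basis of $L_e$ and its connection matrix are obtained by linear algebra of bounded size. A cyclic vector \cite[Ch.~2]{PS} then gives a scalar operator $P_e$ whose rational solutions correspond to the elements of $\Hom(N,L_e)$. The coefficients of $P_e$ are computable semi-algebraic functions of $e$.

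We claim that the roots $\lambda$ of the indicial polynomials of the $P_e$ have real parts in a fixed interval. Apply Lemma \ref{formal} with $\kappa=0$, after a ramification. It shows that the eigenvalues of the formal monodromy of $L_e$ are, up to taking powers, eigenvalues of the monodromy on nearby cycles of $\cM_e$. These are roots of products of eigenvalues of the monodromy of $\cM_e$ around the boundary components. Hence $\lambda$ is a $\Q$-linear combination of $1$, the exponents of $e$ and the formal exponents of $N$.

Decompose $\mathcal R$ into finitely many cells on which the roots and the exponents are real analytic. There are only countably many possible linear relations. By Baire's theorem and analyticity, each root satisfies one of them identically on each cell. The real parts of the exponents are bounded, so the claim follows.

We find such an interval $[-b,b]$ by testing $b=1,2,\dots$ with Tarski's decision procedure \cite{BPR}. A rational solution of $P_e$ then has poles of order at most $b$, and only at the singular points and at infinity. So its degree has a known bound. The right-hand side of \eqref{crit} is now a sentence about real numbers with algebraic coefficients, and Tarski's procedure decides it. \qed

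\subsection{Proof of Theorem \ref{C}}

Run the same argument on $\mathcal R\times T$. The formal exponents of the $N_a$ lie in a countable set, so the use of Baire's theorem is unchanged. Hence the set $\Sigma$ of $a$ for which $N_a$ has exponential origin is semi-algebraic.

Let $k_0$ be a countable algebraically closed field over which the family is defined. Regularity and direct images are algebraic notions, so $\Sigma$ is stable under $\Aut(\C/k_0)$. Let $T'\subset T$ be an irreducible subvariety defined over $k_0$. Its generic points form one orbit, whose complement is a countable union of proper subvarieties defined over $k_0$. One of the sets $T'\cap\Sigma$ and $T'\setminus\Sigma$ lies in this union. Being semi-algebraic, it lies in finitely many of these subvarieties. We conclude by Noetherian induction. \qed

\end{document}
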